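\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\n}{\mathfrak n}

\title{frobenius pushforwards and noncommutative resolutions of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ring $\End_R(R^{1/q})$ for an isolated hypersurface singularity $R$
of dimension $d\geq 2$ and characteristic $p$.
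When $p>5$ and $R$ is a double point or $d$ is even,
we prove that it has finite global dimension for some $q=p^e$
if and only if $R$ is of type ADE.
In every characteristic and every dimension $d \geq 3$
we obtain strongly $F$-regular rings of finite $F$-representation type
for which no Frobenius pushforward gives a noncommutative resolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$,
and let $R$ be a complete local normal domain over $k$ with residue field $k$.
A noncommutative resolution of $R$ is a ring $\End_R(M)$ of finite global dimension,
where $M\neq 0$ is a finitely generated reflexive $R$-module.
For $q=p^e$, the ring $R^{1/q}$ of $q$-th roots is a canonical candidate for $M$. Set
$$\Lambda_e=\End_R(R^{1/q})\cong \End_{R^q}(R).$$
The union of the rings $\End_{R^q}(R)$ is the ring $D(R)$ of differential operators on $R$.
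This paper deals with the question, which goes back to Toda and Yasuda [TY],
of when $\Lambda_e$ is a noncommutative resolution for large $e$.

The answer is positive for tame quotient singularities and for ordinary double points in odd characteristic [TY],
for strongly $F$-regular rational double points [HS],
for quotients by finite linearly reductive group schemes [LY],
for normal toric singularities [FMS],
and for the cone over $\mathrm{Gr}(2,n)$ when $p\geq\max\{n-2,3\}$ [RSV1, RSV2].
The resolution need not be crepant [D].
Some hypothesis on $R$ is necessary,
since a normal surface singularity with a noncommutative resolution is rational [DITV].
All the rings in the list above are strongly $F$-regular,
and all have finite $F$-representation type (FFRT) in the sense of Smith and Van den Bergh [SV].
As far as we know, it has remained open whether these two properties suffice.
Yasuda [Y] studied the related case where $R$ is a direct summand of a finite regular extension $B$,
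and proved that $\End_R(B)$ has finite global dimension provided that it is Cohen--Macaulay.

We assume that $R$ is an isolated hypersurface singularity of dimension $d\geq 2$,
and that either $R$ has multiplicity two or $d$ is even.
This includes all isolated compound Du Val threefold singularities.
Our main result says that $\Lambda_e$ has finite global dimension
only if every indecomposable maximal Cohen--Macaulay module is a summand of $R^{1/q}$.
For $p>5$ we show that this happens for large $e$ exactly when $R$ is of type ADE,
which answers the question completely for these rings.
As an application we show that strong $F$-regularity and FFRT do not suffice,
in any characteristic and in any dimension $d\geq 3$.
The counterexamples are direct summands of finite regular extensions,
so the Cohen--Macaulay hypothesis in Yasuda's theorem cannot be dropped either.
In dimension three they do admit other noncommutative resolutions.

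For a double point, the proof rests on the bimodule $R\otimes_A R$,
where $A\subset R$ is a Noether normalization of degree two.
It has a filtration with two factors, $R$ and its twist by the covering involution.
It follows that $R^{1/q}$ is its own syzygy up to free summands,
and Auslander--Reiten duality then rules out nontrivial finite resolutions by summands of $R^{1/q}$.

Section 2 collects the facts about Cohen--Macaulay modules that we use,
and gives a criterion for finite global dimension (Proposition \ref{criterion}).
In Section 3 we apply it to $R^{1/q}$ (Theorem \ref{necessary}),
obtain the classification (Theorem \ref{classification}),
and bound the global dimension of $D(R)$ in type ADE (Proposition \ref{diffops}).
Section 4 is devoted to the counterexamples (Theorem \ref{counterexample}).

\section{The Setting}

Let $S$ be a power series ring over $k$ with maximal ideal $\n$,
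let $0\neq f\in\n^2$, and set $R=S/(f)$ and $d=\dim R$.
We call $R$ a double point if $f\notin\n^3$,
and an isolated singularity if $R_{\mathfrak p}$ is regular for every non-maximal prime $\mathfrak p$.
An isolated singularity of dimension $d\geq 2$ is a normal domain.
Modules are finitely generated.

Denote by $\CM(R)$ the category of maximal Cohen--Macaulay (MCM) modules.
It is a Krull--Schmidt category, and $R$ is said to have finite CM type
if there are only finitely many indecomposable objects up to isomorphism.
We write $\add M$ for the direct summands of finite direct sums of copies of $M$,
and we call $M$ \emph{full} if $\add M=\CM(R)$.
The stable category $\sCM(R)$ is obtained by killing the maps that factor through a free module,
and its morphism spaces are written $\sHom_R$.
Since $R$ is Gorenstein, $\sCM(R)$ is triangulated, and the shift is inverse to the syzygy functor $\Omega$.

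We will use the following results (see also [LW]).
\begin{enumerate}
\item[(A)] [E]
Every MCM module is $\coker\varphi$ for a matrix factorization $(\varphi,\psi)$ of $f$,
that is, a pair of endomorphisms of a free $S$-module with $\varphi\psi=\psi\varphi=f$.
Moreover $\Omega^2\cong \mathrm{id}$ on $\sCM(R)$.
\item[(B)] [A]
If $R$ is an isolated singularity, then for $X,Y\in\CM(R)$ the module $\Ext^1_R(X,Y)$
is Matlis dual to $\sHom_R(Y,\tau X)$, naturally in $X$ and $Y$, where $\tau=\Omega^{2-d}$.
By (A) we have $\tau\cong\mathrm{id}$ for even $d$, and $\tau\cong\Omega$ for odd $d$.
\item[(C)] [K], and [So] for $p=2$.
The assignment
$$\coker\varphi\ \longmapsto\ \coker\begin{pmatrix} v&-\psi\\ -\varphi&u\end{pmatrix}$$
induces a triangle equivalence
$\mathcal K:\sCM(S/(f))\to\sCM(S[[u,v]]/(uv-f))$.
\item[(D)] [BGS]
If $R$ has finite CM type, then there are only finitely many ideals $I\subset\n$ with $f\in I^2$.
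\item[(E)] [K], [BGS], [GK]
If $p>5$ and $d\geq 1$, then $R$ has finite CM type if and only if it is of type ADE. This means that
$$R\cong k[[x,y,z_2,\ldots,z_d]]/(g(x,y)+z_2^2+\cdots+z_d^2),$$
where $g$ is one of $x^2+y^{n+1}$ $(n\geq1)$, $x^2y+y^{n-1}$ $(n\geq 4)$, $x^3+y^4$, $x^3+xy^3$, $x^3+y^5$.
\end{enumerate}

Suppose that $R$ is a domain. Then $R^{1/q}$ is an MCM $R$-module for every $q=p^e$.
The ring $R$ has FFRT if only finitely many indecomposable modules occur as summands of the $R^{1/q}$.
It is strongly $F$-regular if for each $c\neq0$ and all large $q$
there is an $R$-linear map $R^{1/q}\to R$ sending $c^{1/q}$ to $1$.
We need two more facts.
\begin{enumerate}
\item[(F)] [H]
If $p>5$, the singularities of type ADE of dimension two are strongly $F$-regular.
\item[(G)] [G]
If $c\in S$ is such that $R[c^{-1}]$ is regular and $cf^{q-1}\notin\n^{[q]}$ for some $q$,
then $R$ is strongly $F$-regular.
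Here $\n^{[q]}$ is the ideal generated by the $q$-th powers of the variables.
\end{enumerate}

For $M\in\CM(R)$ the ring $\Lambda=\End_R(M)$ is Noetherian and semiperfect.
The functor $\Hom_R(M,-)$ identifies $\add M$ with the finitely generated projective right $\Lambda$-modules.
Under this identification, the differentials of a minimal projective resolution are radical maps.
These are the maps $\partial:X\to Y$ such that $1-\rho\partial$ is invertible for every $\rho:Y\to X$.
The next lemma is a standard argument of Auslander (cf.\ [L]).

\begin{lemma}\label{syzygy}
Let $d\geq 2$, and let $M\in\CM(R)$ have a nonzero free summand.
Then every finitely generated right $\End_R(M)$-module has a $d$-th syzygy of the form $\Hom_R(M,X)$ with $X\in\CM(R)$.
In particular $\gldim\End_R(M)\leq d$ if $M$ is full.
\end{lemma}

\begin{proof}
A projective presentation of the module comes from a map $M_1\to M_0$ in $\add M$.
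Its kernel $X_2$ has depth at least $2$, and $\Hom_R(M,X_2)$ is a second syzygy.
Given $X_i$, choose $M_i\to X_i$ with $M_i\in\add M$ which is surjective after applying $\Hom_R(M,-)$.
Since $R\in\add M$, this map is itself surjective.
Let $X_{i+1}$ be its kernel.
By the depth lemma, $X_i$ has depth at least $\min\{i,d\}$ for all $i \geq 2$, so we may take $X=X_d$.
If $M$ is full, then $\Hom_R(M,X)$ is projective.
\end{proof}

When $M$ has a free summand, the following criterion expresses a known principle of relative homological algebra:
a $\tau$-stable class of relative projectives consists of relative injectives (see [AS], [IY]).
We give a direct proof which does not assume a free summand.

\begin{prop}\label{criterion}
Let $R$ be an isolated singularity with $d\geq 2$.
Let $M\neq 0$ be an MCM module such that $\tau M\cong M$ in $\sCM(R)$.
Then $\End_R(M)$ has finite global dimension if and only if $M$ is full.
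\end{prop}

\begin{proof}
One implication is Lemma \ref{syzygy}.
Suppose that the global dimension is finite, and let $0\neq X\in\CM(R)$.
A minimal projective resolution of $\Hom_R(M,X)$ is obtained by applying $\Hom_R(M,-)$ to a complex
\begin{equation}\label{complex}
0\to M_n\xrightarrow{\partial_n}M_{n-1}\to\cdots\to M_0\xrightarrow{\partial_0}M_{-1}=X\to 0,
\end{equation}
where $M_i\in\add M$ for $i\geq 0$, $M_n\neq0$, and $\partial_i$ is radical for $i\geq 1$.
At a non-maximal prime $M$ is a nonzero free module.
Hence (\ref{complex}) is exact on the punctured spectrum.

Assume that $n\geq 1$.
The kernel of $\partial_n$ is a submodule of $M_n$ of finite length, so it is zero.
Hence $N=\coker\partial_n$ has depth at least $d-1\geq1$.
The induced map $N\to M_{n-2}$ also has a kernel of finite length, so it is injective too.
Let $h:M\to N$ be any map.
Regarded as a map to $M_{n-2}$, it is killed by the next differential, so it lifts to $M_{n-1}$.
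Thus $\Hom_R(M,M_{n-1})\to\Hom_R(M,N)$ is surjective, and therefore
$$\Ext^1_R(M,M_n)\to\Ext^1_R(M,M_{n-1})$$
is injective.
By (B) and the hypothesis $\tau M\cong M$, composition with $\partial_n$ gives a surjection
$$\sHom_R(M_{n-1},M)\to\sHom_R(M_n,M).$$
The same holds with $M$ replaced by $M_n\in\add M$.
So there is a map $\rho:M_{n-1}\to M_n$ such that $1-\rho\partial_n$ factors through a free module.
Since $\partial_n$ is radical, $1-\rho\partial_n$ is invertible, and we conclude that $M_n$ is free.

In particular $R\in\add M$, so the complex (\ref{complex}) is exact.
The kernel of a surjection between MCM modules is MCM, and hence $N$ is MCM.
As $R$ is Gorenstein and $M_n$ is free, we get $\Ext^1_R(N,M_n)=0$.
Thus $\partial_n$ is split injective, which is impossible for a radical map with nonzero source.

It follows that $n=0$.
Then $\partial_0$ is a map between modules of depth at least $2$
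which is an isomorphism on the punctured spectrum, so it is an isomorphism.
Hence $X\in\add M$.
\end{proof}

\section{the global dimension of $\End_R(R^{1/q})$}

Suppose first that $R$ is a double point.
After a linear change of variables, the Weierstrass preparation theorem gives
$$R=A[z]/(z^2+bz+c),\qquad A=k[[x_1,\ldots,x_d]],\quad b,c\in A.$$
Let $\sigma$ be the $A$-algebra automorphism of $R$ with $\sigma(z)=-b-z$.
It satisfies $\sigma^2=1$, and it is the identity when $p=2$ and $b=0$.
For an $R$-module $N$, let $\sigma^*N$ denote $N$ with $r\in R$ acting as $\sigma(r)$.
For odd $p$ the first assertion of the next lemma is due to Kn\"orrer [K].

\begin{lemma}\label{involution}
Let $R$ be a double point.
Then $\Omega N\cong\sigma^*N$ in $\sCM(R)$ for every $N\in\CM(R)$.
If $R$ is a domain, then $\Omega(R^{1/q})\cong R^{1/q}$ in $\sCM(R)$ for every $q$.
\end{lemma}

\begin{proof}
Identify $R$ with $R\otimes 1$ and set $t=1\otimes z$. Then
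$$R\otimes_AR=R[t]/\big((t-z)(t-\sigma (z))\big).$$
Since $t-z$ is a nonzerodivisor in $R[t]$,
the ideal that it generates in $R\otimes_AR$ is isomorphic to $R[t]/(t-\sigma (z))$.
This gives an exact sequence of $R$-bimodules
$$0\to R_\sigma\to R\otimes_AR\to R\to0,$$
where $R_\sigma$ is $R$ with the right action twisted by $\sigma$.
The sequence splits as a sequence of right modules.
Tensoring with $N$, we obtain an exact sequence
$$0\to\sigma^*N\to R\otimes_AN\to N\to0.$$
An MCM module is free over $A$, so the middle term is a free $R$-module.
This proves the first assertion.
For the second, note that $r^{1/q}\mapsto\sigma(r)^{1/q}$
is an isomorphism of $R$-modules $R^{1/q}\to\sigma^*(R^{1/q})$.
\end{proof}

\begin{theorem}\label{necessary}
Let $R$ be an isolated hypersurface singularity of dimension $d\geq2$, in any characteristic $p>0$.
Assume that $R$ is a double point or that $d$ is even.
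Then for each $q=p^e$, the ring $\End_R(R^{1/q})$ has finite global dimension if and only if $R^{1/q}$ is full.
In particular, if $R$ does not have finite CM type, the global dimension is infinite for every $e$.
\end{theorem}

\begin{proof}
We have $\tau(R^{1/q})\cong R^{1/q}$ in $\sCM(R)$.
For even $d$ this is contained in (B), and for odd $d$ it follows from (B) and Lemma \ref{involution}.
Now apply Proposition \ref{criterion}.
\end{proof}

It remains to decide whether $R^{1/q}$ is full when $R$ is of type ADE.
The case of surfaces is a theorem of Hara and Sawada [HS]; we include a short proof.

\begin{lemma}\label{surface}
Let $p>5$ and let $R$ be of type ADE with $d=2$.
Then $R^{1/q}$ is full for all large $q$.
\end{lemma}

\begin{proof}
There are finitely many indecomposable MCM modules, and their stable endomorphism rings have finite length.
So there is an element $c\neq0$ of $R$ such that multiplication by $c$ on any MCM module factors through a free module.
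By (F), for all large $q$ there is an $R$-linear map $\pi:R^{1/q}\to R$ with $\pi(c^{1/q})=1$.

Let $N\in\CM(R)$, and consider the $R^{1/q}$-module $L=\Hom_R(R^{1/q},N)$.
It has depth at least $2=d$, so it is MCM over $R^{1/q}$.
Under the ring isomorphism $R\cong R^{1/q}$, the choice of $c$ says that
multiplication by $c^{1/q}$ on $L$ factors through a free $R^{1/q}$-module.
Define $R$-linear maps $\iota:N\to L$ and $\varepsilon:L\to N$ by
$$\iota(m)(r)=\pi(r)m,\qquad \varepsilon(\ell)=\ell(1).$$
Then $\varepsilon(c^{1/q}\iota(m))=\pi(c^{1/q})m=m$.
Hence the identity of $N$ factors through a finite direct sum of copies of $R^{1/q}$.
\end{proof}

To raise the dimension we use (C).
The decomposition in the proof of part (1) below was found by Alhazmy and Katzman [AK].

\begin{lemma}\label{ascent}
Let $0\neq g\in\n^2\subset S$, and fix $q$.
Set $P=S^{1/q}$ and $\gamma=g^{1/q}\in P$.
For $1\leq a\leq q-1$ let $E_a=P/\gamma^aP$,
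the MCM $S/(g)$-module given by the matrix factorization $(\gamma^a,\gamma^{q-a})$.
\begin{enumerate}
\item
Let $U=S[[u,v]]/(uv-g)$. If $\bigoplus_aE_a$ is full over $S/(g)$, then $U^{1/q}$ is full over $U$.
\item
Let $q>1$ be odd, and suppose that $T=S[[z]]/(z^2-g)$ is a domain.
If $T^{1/q}$ is full over $T$, then $\bigoplus_aE_a$ is full over $S/(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mu=u^{1/q}$ and $\nu=v^{1/q}$, so that $U^{1/q}=P[[\mu,\nu]]/(\mu\nu-\gamma)$.
Grade this ring by $\mathbb Z/q$, with $\deg\mu=1$, $\deg\nu=-1$ and $P$ in degree $0$.
The homogeneous components are $U$-submodules.
The component of degree $0$ is $P\otimes_SU$, which is free over $U$.

For $1\leq a\leq q-1$, the component of degree $a$ is
$P[[u]]\mu^a\oplus P[[v]]\nu^{q-a}$.
Over $P[[u,v]]$ it is generated by $\mu^a$ and $\nu^{q-a}$, and these satisfy
$$v\mu^a=\gamma^a\nu^{q-a},\qquad u\nu^{q-a}=\gamma^{q-a}\mu^a.$$
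The two relations suffice to reduce any combination of the generators to the normal form above,
so they give a presentation.
The component of degree $a$ is therefore
$$\coker\begin{pmatrix} v&-\gamma^{q-a}\\ -\gamma^a&u\end{pmatrix}=\mathcal K(E_a).$$
By (C), every nonfree indecomposable MCM $U$-module is a summand of one of these components.
Since $U$ is a summand of the component of degree $0$, the module $U^{1/q}$ is full.

(2) Put $\zeta=z^{1/q}$ and $h=(q-1)/2$.
Then $T^{1/q}=P\oplus P\zeta$ with $\zeta^2=\gamma$ and $z=\gamma^h\zeta$. Hence
$$T^{1/q}/zT^{1/q}\cong E_{h+1}\oplus E_h.$$
Let $(\varphi,\psi)$ be a matrix factorization of $g$ on $S^r$.
Let $z$ act on $N=S^r\oplus S^r$ by the matrix
$\left(\begin{smallmatrix}0&\varphi\\ \psi&0\end{smallmatrix}\right)$.
This makes $N$ an MCM $T$-module with $N/zN=\coker\varphi\oplus\coker\psi$.
Since $N\in\add T^{1/q}$, we get $\coker\varphi\in\add(E_{h+1}\oplus E_h)$.
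By (A) this proves the claim.
\end{proof}

\begin{theorem}\label{classification}
Let $p>5$, and let $R$ be an isolated hypersurface singularity of dimension $d\geq 2$.
Assume that $R$ is a double point or that $d$ is even.
The following are equivalent:
\begin{enumerate}
\item $\End_R(R^{1/q})$ has finite global dimension for some $q$;
\item $\End_R(R^{1/q})$ has global dimension at most $d$ for all large $q$;
\item $R$ is of type ADE.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{necessary} and (E).

Assume (3). By Lemma \ref{syzygy} it is enough to show that $R^{1/q}$ is full for large $q$.
We use induction on $d$, the case $d=2$ being Lemma \ref{surface}.
For $d\geq3$ we may write $R=S'[[u,v]]/(uv-g)$,
where $S'/(g)$ is of type ADE and of dimension $d-2$.
We apply Lemma \ref{ascent} to $g\in S'$.
By part (1) of that lemma, it suffices to show that $\bigoplus_aE_a$ is full.
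If $d\geq4$, then $E_1=(S'/(g))^{1/q}$ is already full for large $q$, by induction.
If $d=3$, then $S'[[z]]/(z^2-g)$ is of type ADE and of dimension two,
so the claim follows from Lemma \ref{surface} and Lemma \ref{ascent} (2).
\end{proof}

As an application we obtain a bound for the ring of differential operators.
The passage to the limit is the one used for toric rings in [FMS].
It relies on Berstein's theorem [B]:
the union of an increasing sequence of rings of left (resp.\ right) global dimension at most $d$
has left (resp.\ right) global dimension at most $d+1$.

\begin{prop}\label{diffops}
Let $p>5$, and let $R$ be of type ADE with $d\geq2$.
Then $D(R)$ has left and right global dimension at most $d+1$.
\end{prop}

\begin{proof}
The ring $D(R)$ is the increasing union of the Noetherian rings $\End_{R^q}(R)\cong\End_R(R^{1/q})$.
Apply Theorem \ref{classification} and Berstein's theorem.
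\end{proof}

\begin{remark}
We do not know whether Theorem \ref{necessary} holds when $d$ is odd and the multiplicity is at least $3$.
In that case $\tau\cong\Omega$, and Lemma \ref{involution} is not available.
For double points, the proof uses nothing about $R^{1/q}$ beyond its being MCM and invariant under $\sigma$.
Thus an isolated double point of dimension $d \geq 2$ and of infinite CM type has no noncommutative resolution
$\End_R(M)$ with $M$ an MCM module such that $\sigma^*M\cong M$.
\end{remark}

\section{the case of Frobenius sandwiches}

In this section $p$ is an arbitrary prime and $d\geq3$.
Fix a power $q_0\geq4$ of $p$, and set
$$g=z^{q_0}-\sum_{i=1}^{d-2}y_i^{q_0+1},\qquad f=uv-g,\qquad
R=k[[u,v,y_1,\ldots,y_{d-2},z]]/(f).$$
For $p=2$, $q_0=4$ and $d=3$ this is the threefold $uv=z^4+y^5$.

\begin{lemma}\label{basic}
The ring $R$ is a strongly $F$-regular isolated double point of dimension $d$.
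It does not have finite CM type.
\end{lemma}

\begin{proof}
The partial derivatives of $f$ with respect to $u$, $v$ and $y_i$ are $v$, $u$ and $y_i^{q_0}$.
Together with $f$ they generate an $\n$-primary ideal, so the singularity is isolated.
In particular $R$ is a domain and $R[u^{-1}]$ is regular.

Expand $uf^{q-1}$ as a polynomial in $u$ and $v$.
The coefficient of $u^{q-1}v^{q-2}$ is $-(q-1)g=g$.
For $q>q_0$ the element $g$ does not lie in $(y_1^q,\ldots,y_{d-2}^q,z^q)$, so $uf^{q-1}\notin\n^{[q]}$.
By (G), $R$ is strongly $F$-regular.

For $\lambda\in k$ let $I_\lambda=(u,v,y_1-\lambda z)+\n^2$.
These ideals are pairwise distinct.
We have $uv\in I_\lambda^2$ and $g\in\n^4\subset I_\lambda^2$, so $f\in I_\lambda^2$.
By (D), $R$ does not have finite CM type.
\end{proof}

Let $A=k[[u,v,y_1,\ldots,y_{d-2}]]$ and $B=A^{1/q_0}$.
The ring $R$ is a free $A$-module of rank $q_0$.
It is obtained by adjoining to $A$ the $q_0$-th root $z$ of $uv+\sum_i y_i^{q_0+1}$.
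Thus $R$ lies between two regular rings:
$$A\subset R\subset B.$$
The argument of the next lemma is due to Shibuta [Sh].

\begin{lemma}\label{sandwich}
For $q\geq q_0$, the $R$-module $R^{1/q}$ is a direct sum of copies of $B$.
Consequently $R$ has FFRT, and the inclusion $R\subset B$ splits as a map of $R$-modules.
\end{lemma}

\begin{proof}
We have inclusions of rings $R\subset B\subset A^{1/q}\subset R^{1/q}$.
Here $R^{1/q}$ is free over $A^{1/q}$, and $A^{1/q}$ is free over $B$.
This proves the first assertion, and FFRT follows since only finitely many $q$ are smaller than $q_0$.
By Lemma \ref{basic}, for large $q$ there is an $R$-linear retraction $R^{1/q}\to R$.
Its restriction to $B$ is the required splitting.
\end{proof}

\begin{lemma}\label{existence}
If $d=3$, there is an MCM $R$-module $M$ with a nonzero free summand such that $\End_R(M)$ has finite global dimension.
\end{lemma}

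\begin{proof}
The ring $C=k[[y_1,z]]/(g)$ is a one-dimensional complete local domain,
since $q_0$ and $q_0+1$ are coprime.
By a theorem of Leuschke [L], such a ring has an MCM module $N$ with a nonzero free summand
for which $t=\gldim\End_C(N)$ is finite.
For $X\in\CM(C)$, a projective resolution of $\Hom_C(N,X)$ comes from an exact sequence
$0\to N_t\to\cdots\to N_0\to X\to0$ with $N_i\in\add N$.
Cutting it into short exact sequences, we obtain triangles
$$X_{i+1}\to N_i\to X_i\to\Omega^{-1}X_{i+1}\qquad(0\leq i\leq t)$$
in $\sCM(C)$, with $X_0=X$ and $X_{t+1}=0$,
such that each $\sHom_C(N,N_i)\to\sHom_C(N,X_i)$ is surjective.
By (C), every object of $\sCM(R)$ admits a sequence of such triangles, with $\mathcal K(N)$ in place of $N$.

Set $M=R\oplus\mathcal K(N)$ and let $Y=Y_0\in\CM(R)$.
We lift the triangles for $Y$ to modules one at a time.
At each step we add a free module to the middle term to make the second map surjective.
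This gives exact sequences $0\to Y_{i+1}\to M_i\to Y_i\to0$ of MCM modules,
with $M_i\in\add M$ and $Y_{t+1}$ free.
Any map $M\to Y_i$ lifts to $M_i$ up to a map that factors through a free module,
and the latter lifts because $M_i\to Y_i$ is surjective.
So the sequences remain exact under $\Hom_R(M,-)$,
and $\Hom_R(M,Y)$ has projective dimension at most $t+1$.
By Lemma \ref{syzygy}, $\gldim\End_R(M)\leq t+4$.
\end{proof}

\begin{theorem}\label{counterexample}
For every prime $p$ and every $d\geq3$, the $d$-dimensional ring $R$ defined above has the following properties.
\begin{enumerate}
\item
$R$ is a strongly $F$-regular isolated hypersurface singularity with FFRT,
and it is a direct summand of the finite regular extension $B$.
\item
$\End_R(R^{1/p^e})$ has infinite global dimension for every $e\geq0$, and so does $\End_R(B)$.
\item
The ring $D(R)$ has left and right global dimension at most $d+1$.
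\item
If $d=3$, then $R$ admits a noncommutative resolution.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Lemmas \ref{basic} and \ref{sandwich}, and part (4) is Lemma \ref{existence}.

The first assertion of (2) follows from Theorem \ref{necessary} and Lemma \ref{basic}.
By Lemma \ref{sandwich}, $\End_R(R^{1/q_0})$ is a matrix ring over $\End_R(B)$, which gives the second.

For (3), the inclusions $R^{q_0}\subset A\subset R$ show that
$$D(R)=\bigcup_q\End_{R^q}(R)=\bigcup_q\End_{A^q}(R).$$
Since $R$ is free over $A^q$, each $\End_{A^q}(R)$ is a matrix ring over a regular local ring of dimension $d$.
Berstein's theorem now gives the bound.
\end{proof}

\end{document}
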